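\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Limit cycles of the repressilator]{Coexistence of stable limit cycles in the repressilator with Hill kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a negative feedback loop with Hill kinetics can have several stable limit cycles, and that its locally stable equilibrium need not be globally stable. For every odd $n\geq 3$, the repressilator $x_j'=b_j(f_j(x_{j-1})-x_j)$, $j\in\mathbb{Z}_n$, with $f_j(x)=\alpha_j/(1+(x/K_j)^{p_j})$, can have $n$ hyperbolic limit cycles, $(n+1)/2$ of them stable. Among the loops whose exponents all equal a given $p$, the number of stable cycles is unbounded if and only if $p>1$.
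\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}
\noindent The repressilator
\begin{equation}\label{rep}
x_j'=b_j\big(f_j(x_{j-1})-x_j\big),\qquad f_j(x)=\frac{\alpha_j}{1+(x/K_j)^{p_j}},\qquad j=1,\dots,n,
\end{equation}
describes a ring of genes, each of which represses the next one \cite{BM,EL,Mu,Sm}. Here $x_0=x_n$, the number $n\geq3$ is odd, and all variables and parameters are positive. We call $f_j$ a \emph{Hill function with exponent} $p_j$. Together with the Goodwin system \cite{Go}, which has only one nonlinear link, (\ref{rep}) is the standard model of an oscillator built on a single negative feedback loop.

System (\ref{rep}) has exactly one equilibrium, since $f_n\circ\dots\circ f_1$ is decreasing. The Poincar\'e--Bendixson theorem of Mallet-Paret and Smith \cite{MPS} excludes chaos, and instability of the equilibrium forces the existence of a periodic orbit \cite{HTW,KGM,MPS,Sm}. These results leave two basic questions open.
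\begin{enumerate}
\item[(Q1)] If the equilibrium is stable, does it attract all solutions?
\item[(Q2)] If it is unstable, is there only one stable limit cycle?
\end{enumerate}
Questions of this kind go back to Tyson's 1975 paper \cite{Ty} on the Goodwin system, where affirmative answers were expected; see \cite{KGM3,KGM} for a recent account. The known partial results for (\ref{rep}) point in the same direction. The equilibrium attracts all solutions if $p_j=1$ for all $j$ \cite{Al,BM}. For three identical genes the Hopf bifurcation is supercritical \cite{BKP}. If the Hill functions are replaced by step functions, the cycle running through the usual sequence of boxes is unique and stable \cite{FG,GP}. For arbitrary monotone nonlinearities the answer to (Q1) is negative \cite[Section 2]{AS}. However, the slope of the feedback in that example is not unimodal, and this cannot happen for Hill functions or their compositions.

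The reason is the sign of the Schwarzian derivative $Sf=f'''/f'-\frac32(f''/f')^2$. We have $(Sf_j)(x)=(1-p_j^2)/(2x^2)\leq0$ for $p_j\geq1$, and this sign is inherited by compositions. For interval maps a negative Schwarzian limits the number of attractors \cite{Si}, and in this way it gives delay-independent global stability criteria for loops with Hill functions \cite{Al,En}. It also underlies the extensions of Wright's $3/2$-theorem in \cite{DHKT,LPRTT} and the theorem of Has\'{\i}k and Trofimchuk \cite{HT} on wavefronts of the delayed KPP-Fisher equation. For scalar delay equations, a dichotomy modelled on that for interval maps was conjectured in \cite{LR}. It is thus natural to expect that Hill kinetics leaves room for only one attractor in (\ref{rep}), and we are not aware of an earlier example to the contrary.

In this note we answer both questions in the negative. We call an equilibrium or a cycle \emph{stable} if it is hyperbolic and attracting.

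\begin{theorem}\label{T1}
For every odd $n\geq3$, each of the following occurs in (\ref{rep}) for suitable parameters with all $p_j\geq1$.
\begin{enumerate}
\item[(a)] The equilibrium is hyperbolic and unstable, and there are at least $n$ hyperbolic limit cycles, $(n+1)/2$ of which are stable.
\item[(b)] The equilibrium is stable, and there are at least $n-1$ hyperbolic limit cycles, $(n-1)/2$ of which are stable.
\end{enumerate}
\end{theorem}

In particular, three genes suffice for two coexisting stable oscillations. One of the exponents in Theorem \ref{T1} is large, but steep regulation is not the cause of the phenomenon:

\begin{theorem}\label{T2}
Let $p>1$ and $N\geq1$. Then there is a system (\ref{rep}) with $n$ odd and $p_1=\dots=p_n=p$ which has at least $N$ stable limit cycles. Its equilibrium can be made stable or unstable, as desired.
\end{theorem}

The condition $p>1$ is sharp, because for $p\leq1$ every solution converges to the equilibrium (Remark \ref{small}). By hyperbolicity, the conclusions of both theorems survive small changes of the parameters and small basal production terms. Our examples have widely separated rates $b_j$. We make no claim about rings of identical genes, or about the Goodwin system with a single Hill function.

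One step in the proof of Theorem \ref{T2} uses a comparison from \cite{HT,LPRTT}. In \cite{HT}, a logarithmic change of variables turns the feedback into an exponential. The functions built from this exponential are then compared with the M\"obius maps having the same $2$-jet, and the Schwarzian fixes the sign of the difference. There the comparison yields bounds for oscillations. We use it to approximate Hill functions. When the osculating M\"obius map is removed from the exponential, a cubic term with the sign of the Schwarzian remains. Accumulating these terms along a chain of genes, we reproduce any Hill exponent $q\geq1$ from a fixed exponent $p>1$. The generation of a semigroup of maps by such infinitesimal steps is an idea of Loewner \cite{Lo}.

Section \ref{AF} contains this construction. It also introduces an averaged slope of the feedback, which is constant for Wright's nonlinearity $e^x-1$ and can be made to oscillate by Hill functions. In Section \ref{AR} we convert these oscillations into limit cycles and prove both theorems.

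\section{Auxiliary functions}\label{AF}
A composition of $k$ Hill functions will be called a \emph{cascade of length} $k$. It is decreasing if $k$ is odd and increasing otherwise. Note that $1/(c+z^q)$ is a Hill function of $z$ for all $c,q>0$.

We begin with the averaged slope. Let $\Phi\in C^\infty(\R)$, $\Phi(0)=0$, $\Phi'>0$, and put
$$
H(x,y)=\frac{y^2}{2}+\int_0^x\Phi(s)\,ds,\qquad D_h=\{H\leq h\},\quad h>0.
$$
The sets $D_h$ are compact and convex. Let $\av{G}_h$ denote the mean value of a function $G(x,y)$ over $D_h$, and let $\av{G}_0=G(0,0)$. The function
$$
R_\Phi(h)=\av{\Phi'(x)}_h
$$
is continuous for $h\geq0$ and smooth for $h>0$. The vector field $G\cdot(y,-\Phi(x))$ is tangent to $\partial D_h$, so the divergence theorem gives
\begin{equation}\label{div}
\av{yG_x}_h=\av{\Phi\, G_y}_h.
\end{equation}
Taking $G=y$, we find that $\av{\Phi}_h=0$, and therefore
\begin{equation}\label{Rform}
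R_\Phi(h)=\av{\Phi'-\Phi}_h.
\end{equation}
In particular, $R_\Phi\equiv1$ for $\Phi(x)=e^x-1$. In the next two lemmas all averages refer to this $\Phi$, and $u=e^x$.

\begin{lemma}\label{mom}
For $h\geq0$ we have
\begin{equation}\label{big}
\av{u}_h=1,\qquad \av{u^2}_h\geq\frac{2h+2}{6},\qquad u\leq2h+2\ \text{ on } D_h.
\end{equation}
Moreover, $M_2(h):=\av{(u-1)^2}_h\sim h/2$ as $h\to0$ and, for $s\neq0,1$,
\begin{equation}\label{Js}
J_s(h):=\frac{2(\av{u^s}_h-1)}{s(s-1)}=M_2(h)+\frac{(s-2)(3s-1)}{72}\,h^2+o(h^2).
\end{equation}
\end{lemma}
\begin{proof}
Put $M_k=\av{(u-1)^k}_h$. Applying (\ref{div}) with $G=y$, $y^3$, $y(u-1)$ and $y(u-1)^2$, we obtain successively $M_1=0$, $\av{y^2(u-1)}_h=0$ and
$$
M_2=\av{uy^2}_h=\av{y^2}_h,\qquad M_3=2\av{u(u-1)y^2}_h=2\av{(u-1)^2y^2}_h.
$$
The derivative of $\iint_{D_h}y^2\,dxdy$ with respect to $h$ is the area $|D_h|$. Since $H$ is convex and $H(0,0)=0$, we have $tD_h\subset D_{th}$ for $t\in[0,1]$. Hence
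$$
\iint_{D_h}y^2\,dxdy=h\int_0^1|D_{th}|\,dt\geq\frac h3|D_h|,
$$
and so $\av{u^2}_h=1+M_2\geq1+h/3$. On $D_h$ we have $h\geq u-1-\ln u\geq u/2-1$. This proves (\ref{big}).

As $h\to0$, the set $D_h/\sqrt{2h}$ tends to the unit disc, over which $x^2$, $x^4$, $x^2y^2$ have the means $1/4$, $1/8$, $1/24$. Thus $M_2\sim h/2$, $M_3\sim h^2/3$ and $M_4\sim h^2/2$. By Taylor's formula at $u=1$,
$$
J_s=M_2+\frac{s-2}{3}M_3+\frac{(s-2)(s-3)}{12}M_4+O(h^{5/2}),
$$
and (\ref{Js}) follows.
\end{proof}

Now fix an odd number $n=2m+3$, $m\geq0$, and set
$$
(q,r)=\begin{cases}(5/4,\,1)&\text{if } m=0,\\ (1,\,2)&\text{if } m\geq1,\end{cases}\qquad
\beta=\frac1{qr},\quad s_-=1-\beta,\quad s_+=1+\frac1r.
$$
Thus $(s_-,s_+)$ equals $(1/5,2)$ or $(1/2,3/2)$. For positive $a,\sigma,c_l,A_l$ we consider
$$
W(h)=-a\av{u^{s_-}}_h-\sigma\av{u^{s_+}}_h+\sum_{l=1}^mc_lB(A_l,h),
$$
where $B(A,h)=\av{u-A\ln(1+u/A)}_h$.

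\begin{lemma}\label{osc}
There are positive numbers $a,\sigma,c_1,\dots,c_m$, $A_1<\dots<A_m$ and $h_1<\dots<h_n$ such that
\begin{equation}\label{alt}
(-1)^j\big(W(h_j)-W(0)\big)>0,\qquad j=1,\dots,n.
\end{equation}
\end{lemma}
\begin{proof}
Let $W_l$ denote the function $W$ with the sum cut off after $l$ terms. Take
$$
a=\frac{2}{s_-(1-s_-)},\qquad \sigma=\frac{2\theta}{s_+(s_+-1)},
$$
so that $W_0(h)-W_0(0)=J_{s_-}(h)-\theta J_{s_+}(h)$. In both cases $s_-+s_+<7/3$, and (\ref{Js}) gives
$$
J_{s_-}(h)-J_{s_+}(h)=\frac{(s_+-s_-)\big(7-3(s_-+s_+)\big)}{72}\,h^2+o(h^2)>0
$$
for small $h>0$. Fix such a point $h_2$, and then fix $\theta>1$ so close to $1$ that $W_0(h_2)>W_0(0)$. Since $W_0(h)-W_0(0)\sim(1-\theta)h/2$ as $h\to0$, there is $h_1\in(0,h_2)$ with $W_0(h_1)<W_0(0)$. By (\ref{big}),
$$
\av{u^{s_+}}_h\geq(2h+2)^{s_+-2}\av{u^2}_h\geq\tfrac16(2h+2)^{s_+-1}.
$$
Hence $W_0(+\infty)=-\infty$, and we can choose $h_3>h_2$ with $W_0(h_3)<W_0(0)$. This settles the case $m=0$.

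Let $1\leq l\leq m$, and suppose that $W_{l-1}$ satisfies (\ref{alt}) for $j\leq2l+1$. We have $0\leq t-\ln(1+t)\leq\min\{t,t^2/2\}$ for $t\geq0$, and $t-\ln(1+t)\geq t^2/6$ for $t\in[0,1]$. Together with (\ref{big}), this yields
$$
0\leq B(A,h)\leq\min\Big\{1,\frac{\av{u^2}_h}{2A}\Big\},\qquad B(2h+2,h)\geq\frac1{36}.
$$
Put $A_l=2h_{2l+2}+2$ and $c_l=A_l^{3/4}$, and let $h_{2l+2}\to+\infty$. Then $c_lB(A_l,h)\to0$ for every fixed $h\geq0$, so $W_l$ eventually satisfies (\ref{alt}) for $j\leq2l+1$. Next, (\ref{big}) implies $\av{u^{1/2}}_h\leq1$ and $\av{u^{3/2}}_h\leq(2h+2)^{1/2}$. Consequently,
$$
W_l(h_{2l+2})\geq-a-\sigma A_l^{1/2}+A_l^{3/4}/36\to+\infty,
$$
while $W_l(0)\to W_{l-1}(0)$. We can therefore fix $h_{2l+2}>h_{2l+1}$ so that $A_l$ exceeds the previously chosen $A_i$ and (\ref{alt}) holds for $j\leq2l+2$. Finally, $B\leq1$ gives $W_l(+\infty)=-\infty$, which provides $h_{2l+3}$. The lemma follows by induction.
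\end{proof}

The function $W$ is the first variation of the averaged slope along a family of cascades. This leads to the following result.

\begin{corollary}\label{Phi}
For every odd $n\geq3$ there are $k,\beta>0$ and a cascade $Q$ of length $n-2$, with exponents in $[1,2]$, such that the increasing function
\begin{equation}\label{defPhi}
\Phi(x)=Q(Z(x))-Q(Z(0)),\qquad Z(x)=\frac{1}{k+e^{\beta x}},
\end{equation}
satisfies $(-1)^j(R_\Phi(h_j)-R_\Phi(0))>0$, $j=1,\dots,n$, for some $0<h_1<\dots<h_n$.
\end{corollary}
\begin{proof}
Take the constants from Lemma \ref{osc}, and put $A_0=0$, $r_1=r$, and $r_l=1$ for $l\geq2$. For small $\varepsilon>0$ let $k=\varepsilon a$ and $Q=g_{2m}\circ\dots\circ g_0$, where
$$
g_0(z)=\frac1{\varepsilon\sigma+z^q},\qquad g_{2l-1}(z)=\frac1{A_l-A_{l-1}+z^{r_l}},\qquad g_{2l}(z)=\frac1{\varepsilon^2+z^{1+\varepsilon c_l}},
$$
$l=1,\dots,m$. With $u=e^x$, and with remainders estimated in $C^1$ on compact sets, we have
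$$
g_0(Z(x))^r=\big(\varepsilon\sigma+(\varepsilon a+u^\beta)^{-q}\big)^{-r}=u+\varepsilon\Big(\frac a\beta u^{s_-}-r\sigma u^{s_+}\Big)+O(\varepsilon^2),
$$
$$
g_{2l}(g_{2l-1}(z))=t+\varepsilon c_l\,t\ln t+O(\varepsilon^2),\qquad t=A_l-A_{l-1}+z^{r_l}.
$$
It follows that $Q(Z(x))=u+A_m+\varepsilon\phi(x)+O(\varepsilon^2)$, where
$$
\phi(x)=\frac a\beta u^{s_-}-r\sigma u^{s_+}+\sum_{l=1}^mc_l(u+A_l)\ln(u+A_l).
$$
Therefore $\Phi'-\Phi=1+\varepsilon(\phi'-\phi+\phi(0))+O(\varepsilon^2)$, and
$$
\phi'-\phi=-au^{s_-}-\sigma u^{s_+}+\sum_{l=1}^mc_l\big(u-A_l\ln(1+u/A_l)\big)+\mathrm{const}.
$$
As $\varepsilon\to0$, the increasing function $\Phi$ tends to $e^x-1$ locally uniformly. For fixed $h$, its sets $D_h$ thus stay bounded and converge in measure to the set $D_h$ of $e^x-1$. Now (\ref{Rform}) gives
$$
R_\Phi(h_j)-R_\Phi(0)=\varepsilon\big(W(h_j)-W(0)\big)+o(\varepsilon),
$$
and it remains to fix a small $\varepsilon$.
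\end{proof}

We turn to the cascades whose exponents all equal a fixed number $p>1$. For $\lambda>0$, let $\mathcal G_\lambda$ be the set of maps
$$
x\mapsto\lambda^{-1}\ln G(e^{\lambda x}),\qquad x\in\R,
$$
where $G$ is such a cascade. This set is the semigroup generated by the maps
\begin{equation}\label{gen}
\gamma(x)=c-\lambda^{-1}\ln(1+\kappa e^{p\lambda x}),\qquad c\in\R,\ \kappa>0.
\end{equation}
For a compact interval $I$, let $\mathcal S(I)$ consist of all $\phi\in C^1(I)$ whose $C^1(I)$-distance from $\mathcal G_\lambda$ tends to $0$ as $\lambda\to0^+$. The set $\mathcal S(I)$ is closed in $C^1(I)$. If $\phi\in\mathcal S(I)$, $\psi\in\mathcal S(I')$ and $\phi(I)\subset\operatorname{int}I'$, then $\psi\circ\phi\in\mathcal S(I)$. We say that a function on an open interval is \emph{attainable} if it belongs to $\mathcal S(I)$ for every compact subinterval $I$. Compositions of attainable functions are attainable.

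\begin{lemma}\label{exp}
All non-constant affine maps and the exponential are attainable on $\R$.
\end{lemma}
\begin{proof}
In (\ref{gen}) we can prescribe $\gamma(0)\in\R$ and $\gamma'(0)\in(-p,0)$, and always $|\gamma''|\leq p^2\lambda$. Hence every affine map with slope in $(-p,0)$ is attainable. Since $p>1$, every non-zero number is a product of such slopes. This proves the first claim.

For fixed $\lambda$, the map $x\mapsto-px$ is a $C^1_{\rm loc}$-limit of generators: take $c=\lambda^{-1}\ln\kappa$ and let $\kappa\to+\infty$. For small $\lambda$, choose an integer $i\geq1$ such that
$$
\theta:=1/(p^{2i+1}\lambda)\in(p^{-2},1].
$$
Let $\gamma_0$ be the generator with $\gamma_0(0)=0$ and $\gamma_0'(0)=-\theta$, and let $\gamma_1$ be the generator with $c=0$ and $\kappa=\lambda$. Then
$$
\gamma_1\big(p^{2i}\gamma_0(x)\big)=-\lambda^{-1}\ln\big(1+\lambda e^{\gamma_0(x)/\theta}\big)
$$
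lies in the $C^1_{\rm loc}$-closure of $\mathcal G_\lambda$. As $\lambda\to0^+$, it tends to $-e^{-x}$ in $C^1_{\rm loc}$. Composing with reflections, we obtain $e^x$.
\end{proof}

The next proof contains the comparison with osculating M\"obius maps mentioned in the introduction.

\begin{lemma}\label{hill}
Every Hill function with exponent at least $1$ is attainable on $(0,+\infty)$.
\end{lemma}
\begin{proof}
Call a smooth function $v$ on an open interval $J$ \emph{admissible} if
$$
\operatorname{dist}_{C^1(I)}\big(\mathrm{id}+tv,\ \mathcal S(I)\big)=o(t),\qquad t\to0^+,
$$
for every compact interval $I\subset J$. By Lemma \ref{exp}, affine functions are admissible. Composing two maps close to the identity, we see that the admissible functions form a convex cone. By the definition, a smooth $C^1_{\rm loc}$-limit of admissible functions is admissible.

Suppose that $v$ is admissible and that the solutions of $x'=v(x)$ starting in $I$ exist in $J$ up to a time $T>0$. We claim that the time-$T$ map belongs to $\mathcal S(I)$. Indeed, let a compact interval $I'\subset J$ contain these trajectories in its interior, and choose $\phi_t\in\mathcal S(I')$ with $\phi_t=\mathrm{id}+tv+o(t)$ in $C^1(I')$. Then $(x,\xi)\mapsto(\phi_t(x),\phi_t'(x)\xi)$ differs by $o(t)$ from the Euler step of the system $x'=v(x)$, $\xi'=v'(x)\xi$. By the discrete Gronwall inequality, the $i$-th iterate of $\phi_{T/i}$ is defined on $I$ for large $i$ and converges in $C^1(I)$ to the time-$T$ map. Since $\mathcal S(I)$ is closed, the claim follows.

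By Lemma \ref{exp}, the maps
$$
E_t(x)=\frac{e^{tx}-1}{t}=x+\frac t2x^2+O(t^2),\qquad t\neq0,
$$
are attainable. Using $E_{-2t}$, we find that $-x^2$ is admissible on $\R$. Its time-one map $x/(1+x)$ is therefore attainable on $(-1,+\infty)$. After composition with affine maps, this shows that every M\"obius map is attainable on each open interval not containing its pole.

The M\"obius map having the same $2$-jet at $0$ as $E_t$ is $L_t(x)=x/(1-tx/2)$. For $t>0$, the composition
$$
L_t^{-1}(E_t(x))=\frac2t\tanh\frac{tx}2=x+\frac{t^2}{6}(S\exp)\,x^3+O(t^4),\qquad S\exp=-\frac12,
$$
is attainable on $\R$. Conjugating it by $x\mapsto1/(x+w)$, $w\geq0$, we obtain the map
$$
\frac t2\coth\frac{t}{2(x+w)}-w=x+\frac{t^2}{12}\cdot\frac1{x+w}+O(t^4),
$$
which is attainable on $(0,+\infty)$. Hence $1/(x+w)$ is admissible on this interval. It enters with a plus sign because the Schwarzian is negative. Now
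$$
x\ln x=\int_0^{\infty}\Big(\frac{x}{1+w}-1+\frac{w}{x+w}\Big)\,dw .
$$
The integrand is admissible for each $w\geq0$. It equals $x(x-1)/((1+w)(x+w))$, so the integral is a $C^1_{\rm loc}(0,+\infty)$-limit of Riemann sums. Thus $x\ln x$ is admissible, and its time-$T$ maps $x\mapsto x^{e^T}$, $T>0$, are attainable. Finally, a Hill function with exponent at least $1$ is a M\"obius function of such a power or of $x$ itself.
\end{proof}

\section{Averaging relations and the coexistence of limit cycles}\label{AR}
We use two classical perturbation results.

\begin{proposition}[Fenichel \cite{Fe}]\label{Fen}
Consider a smooth system
$$
w'=F(w,z,\nu),\qquad \nu z'=G(w,z,\nu).
$$
Let $\zeta_0$ be a smooth function near a compact box $\Omega$ such that $G(w,\zeta_0(w),0)=0$ and all eigenvalues of $G_z(w,\zeta_0(w),0)$ have negative real parts. Then, for each $i\geq1$, there are $\nu_0>0$ and $\zeta\in C^i(\Omega\times[0,\nu_0])$, with $\zeta(\cdot,0)=\zeta_0$, such that the graph $z=\zeta(w,\nu)$ is locally invariant and normally attracting for $0<\nu\leq\nu_0$. In particular, a hyperbolic equilibrium or cycle of $w'=F(w,\zeta(w,\nu),\nu)$ inside $\Omega$ is hyperbolic for the full system, with the same number of unstable directions.
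\end{proposition}

\begin{proposition}[Pontryagin \cite{Po}, see also {\cite[Section 4.6]{GH}}]\label{Pon}
Let $H$ and $D_h$ be as in Section \ref{AF}. Suppose that $h_*>0$ is a simple zero of
$$
M(h)=\iint_{D_h}\operatorname{div}V(x,y,0)\,dxdy,
$$
where $V(x,y,\tau)$ is a planar vector field of class $C^3$ near $D_{h_*}\times\{0\}$. Then, for small $\tau>0$, the field $(H_y,-H_x)+\tau V$ has a hyperbolic cycle which tends to $\partial D_{h_*}$ as $\tau\to0$. This cycle is stable if $M'(h_*)<0$ and unstable if $M'(h_*)>0$.
\end{proposition}

The first proposition allows us to unfold a cascade into a chain of genes.

\begin{lemma}\label{unfold}
Let $G_1,\dots,G_d$ be cascades of lengths $k_1,\dots,k_d$. Suppose that the loop
$$
x_j'=b_j\big(G_j(x_{j-1})-x_j\big),\qquad j=1,\dots,d,\quad x_0=x_d,
$$
has a given finite family of hyperbolic equilibria and cycles in $(0,+\infty)^d$. Then some system of the form (\ref{rep}) with $n=k_1+\dots+k_d$, whose Hill functions are the factors of the $G_j$, has a family of hyperbolic equilibria and cycles of the same number and the same stability types.
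\end{lemma}
\begin{proof}
If $G_j=g_k\circ\dots\circ g_1$, we replace the $j$-th equation with
$$
\nu z_l'=g_l(z_{l-1})-z_l,\quad 1\leq l<k,\qquad x_j'=b_j\big(g_k(z_{k-1})-x_j\big),
$$
where $z_0=x_{j-1}$. The resulting system has the form (\ref{rep}). The Jacobian of its fast part is triangular with $-1$ on the diagonal, so Proposition \ref{Fen} applies. As $\nu\to0$, the equation on the invariant graph tends to the original loop in $C^1$ on compact sets. Hyperbolic equilibria and cycles persist under such perturbations.
\end{proof}

The averaged slope $R_\Phi$ governs loops with two slow variables and one fast variable. For $\mu>0$ and small $\delta>0$, consider
\begin{equation}\label{3D}
x'=U(y,\delta)-\delta x,\qquad y'=-C(z)-\delta y,\qquad \tau z'=Z(x,\delta)-z,\qquad \tau=\frac{2\delta}\mu .
\end{equation}
We assume that $U$ and $Z$ are smooth near $\R\times\{0\}$, that $C$ is smooth near the range of $Z(\cdot,0)$, and that
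$$
U(y,0)=y,\qquad C(Z(x,0))=\Phi(x),\qquad \Phi(0)=0,\qquad \Phi'>0.
$$

\begin{lemma}\label{aver}
If $R_\Phi(h_*)=\mu$ and $R_\Phi'(h_*)\neq0$ for some $h_*>0$, then for small $\delta>0$ system (\ref{3D}) has a hyperbolic cycle whose $(x,y)$-projection tends to $\partial D_{h_*}$ as $\delta\to0$. It is stable if and only if $R'_\Phi(h_*)<0$. If $R_\Phi(0)\neq\mu$, then for small $\delta>0$ there is a hyperbolic equilibrium near $(0,0,Z(0,0))$. It is stable if and only if $R_\Phi(0)<\mu$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{Fen}, with $\nu=\tau$ and $i=5$, over a large box in the $(x,y)$-plane. We obtain an invariant graph $z=\zeta(x,y,\tau)$ with $\zeta(x,y,0)=Z(x,0)$. Its invariance means that
$$
\zeta=Z(x,\delta)-\tau(\zeta_xx'+\zeta_yy')=Z(x,\delta)-\tau Z_x(x,0)\,y+O(\tau^2),
$$
where the remainder is estimated in $C^1$. Hence the flow on the graph is given by
$$
x'=U(y,\delta)-\delta x,\qquad y'=-C(Z(x,\delta))+\tau\Phi'(x)y-\delta y+O(\tau^2).
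$$
This field has the form $(y,-\Phi(x))+\tau V$ with $V\in C^3$. Its divergence equals
$$
\tau\Phi'(x)-2\delta+O(\tau^2)=\tau\big(\Phi'(x)-\mu\big)+O(\tau^2).
$$
Thus $M(h)=|D_h|\,(R_\Phi(h)-\mu)$, and the first assertion follows from Propositions \ref{Pon} and \ref{Fen}. By the implicit function theorem, the planar field has an equilibrium at distance $O(\tau)$ from the origin. Its Jacobian there has determinant $\Phi'(0)+O(\tau)>0$ and trace $\tau(R_\Phi(0)-\mu)+O(\tau^2)$. This gives the second assertion.
\end{proof}

\begin{corollary}\label{count}
Let $n\geq3$ be odd and let $\Phi$ be the function from Corollary \ref{Phi}. Then each of the conclusions (a), (b) of Theorem \ref{T1} holds for system (\ref{3D}) and its equilibrium near $(0,0,Z(0,0))$, for a suitable $\mu>0$ and all small $\delta>0$.
\end{corollary}
\begin{proof}
By Sard's theorem, there are regular values $\mu$ of $R_\Phi$ on $(0,+\infty)$ arbitrarily close to $R_\Phi(0)=\Phi'(0)>0$, on either side of it.

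If $\mu$ is slightly smaller than $R_\Phi(0)$, the signs of $R_\Phi-\mu$ at the points $0,h_1,\dots,h_n$ are $+,-,+,\dots,-$. All zeros of $R_\Phi-\mu$ are simple. Hence there are $(n+1)/2$ zeros with negative derivative and $(n-1)/2$ zeros with positive derivative, and Lemma \ref{aver} gives (a).

If $\mu$ is slightly larger than $R_\Phi(0)$, only the sign at $0$ changes. The intervals $(h_j,h_{j+1})$, $1\leq j<n$, then contain $(n-1)/2$ zeros of each kind, and Lemma \ref{aver} gives (b).
\end{proof}

\begin{remark}
Take $U=y$, $C(z)=z$ and $Z=\Phi$ in (\ref{3D}), and replace $z$ with $-z$. We get the Goodwin-type system
$$
x'=y-\delta x,\qquad y'=z-\delta y,\qquad \tau z'=f(x)-z,\qquad f=-\Phi.
$$
The function $f$ is bounded, analytic and decreasing on $\R$. Moreover $Sf<0$, by the chain rule $S(g\circ\psi)=(Sg\circ\psi)\,\psi'^2+S\psi$ and because the logistic function in (\ref{defPhi}) has Schwarzian $-\beta^2/2$. So a three-dimensional loop with one feedback of the class studied in \cite{DHKT,LPRTT} can have a stable equilibrium together with arbitrarily many stable cycles.
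\end{remark}

\begin{remark}\label{small}
For $p_1\cdots p_n\leq1$, the classical bounding argument (cf.\ \cite{Al,BM}) shows that every solution of (\ref{rep}) converges. The lower and upper limits $l_j\leq L_j$ of $x_j(t)$ as $t\to+\infty$ are positive and finite, and $f_j(L_{j-1})\leq l_j\leq L_j\leq f_j(l_{j-1})$. Therefore
$$
\frac{L_j}{l_j}\leq\frac{f_j(l_{j-1})}{f_j(L_{j-1})}\leq\Big(\frac{L_{j-1}}{l_{j-1}}\Big)^{p_j},
$$
and the second inequality is strict unless $L_{j-1}=l_{j-1}$. Going once around the loop, we conclude that $L_j=l_j$ for all $j$.
\end{remark}

It remains to put these pieces together.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $k,\beta,Q,\Phi$ be as in Corollary \ref{Phi}, and let $\mu$ be as in Corollary \ref{count}. Put
$$
Y_*=Q\Big(\frac1{k+1}\Big),\qquad \xi=\frac{\delta^2}{2Y_*},\qquad P=\frac\beta\xi,\qquad\tau=\frac{2\delta}{\mu},
$$
and consider the loop
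\begin{equation}\label{loop}
X'=\delta\Big(\frac{2Y_*}{Y_*+Y}-X\Big),\qquad \tau z'=\frac1{k+X^P}-z,\qquad Y'=\delta\big(Q(z)-Y\big).
\end{equation}
Its first two links are Hill functions with exponents $1$ and $P$, and $P\geq1$ for small $\delta$. The third link is a cascade of length $n-2$. The substitution $X=1+\xi x$, $Y=Y_*-\delta y$ transforms (\ref{loop}) into (\ref{3D}) with
$$
U(y,\delta)=\frac{2Y_*y}{2Y_*-\delta y},\qquad C(z)=Q(z)-Y_*,\qquad Z(x,\delta)=\frac{1}{k+(1+\xi x)^{\beta/\xi}}.
$$
The function $(1+\xi x)^{\beta/\xi}$ extends analytically to $\xi=0$, where it equals $e^{\beta x}$. Hence $C(Z(x,0))=\Phi(x)$, and all the assumptions on (\ref{3D}) hold.

Fix a small $\delta$. By Corollary \ref{count}, system (\ref{loop}) has the cycles and the equilibrium described in (a) or in (b), according to the choice of $\mu$. They lie in the positive octant, since $x$ and $y$ stay bounded on them as $\delta\to0$ and $z$ is close to $Z(x,0)>0$. Lemma \ref{unfold} transfers them to a system (\ref{rep}) with $1+1+(n-2)=n$ genes, all of whose exponents are at least $1$.
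\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, there is a system (\ref{rep}) with $d=2N+1$ genes and exponents $p_j\geq1$ which has at least $N$ stable cycles and a hyperbolic equilibrium of the desired type. Choose a compact interval $I\subset(0,+\infty)$ such that these orbits lie in the interior of $I^d$. By Lemma \ref{hill}, there are cascades $G_j$, depending on $\lambda$ and having all exponents equal to $p$, such that
$$
\Gamma_j(x):=\lambda^{-1}\ln G_j(e^{\lambda x})\to f_j(x)\quad\text{in } C^1(I),\qquad\lambda\to0^+.
$$
In the variables $x_j=\lambda^{-1}\ln X_j$, the loop $X_j'=b_j(G_j(X_{j-1})-X_j)$ takes the form
$$
x_j'=b_j\,\frac{e^{\lambda(\Gamma_j(x_{j-1})-x_j)}-1}{\lambda},\qquad j=1,\dots,d.
$$
The right-hand side tends to $b_j(f_j(x_{j-1})-x_j)$ in $C^1(I^d)$. For small $\lambda$, this loop therefore has $N$ stable cycles and a hyperbolic equilibrium of the desired type. Since $f_j'<0$ on $I$, each $G_j$ is decreasing and so has odd length. As $d$ is odd, the sum $n$ of these lengths is odd too. Lemma \ref{unfold} now gives the required system (\ref{rep}) with $p_1=\dots=p_n=p$.
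\end{proof}

\end{document}
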